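\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\cov}{\operatorname{Cov}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Smallest distances in all dimensions]{Smallest distances between zeros of Gaussian holomorphic sections: all dimensions and the sharp Poisson rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the common zeros of $m$ independent Gaussian sections of $L^n$ over a compact K\"ahler manifold of dimension $m\geq1$. We prove that their smallest distances have order $n^{-(m+2)/4}$ and converge, together with their locations, to an explicit Poisson point process. The rescaled $k$-th smallest distance has the same limit law in every dimension. For the rescaled distances up to $a$, the total variation distance to the Poisson process with the same mean has the exact order $\min\{1,a^8/n^m\}$. The number of such distances is asymptotically Poisson, and the tail of the smallest one has the Poisson exponent, at all scales below the typical spacing.
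\end{abstract}

\maketitle

\section{Introduction}

Let $(L,h)$ be a positive Hermitian holomorphic line bundle over a connected compact complex manifold $M$ of dimension $m\geq 1$. Let $\omega=\pi c_1(L,h)$ be the associated K\"ahler form and $d_g$ its geodesic distance. The volume form $\nu=(\omega/\pi)^m$ has total mass $\deg L=\int_Mc_1(L)^m$.

Let $s=(s_1,\dots,s_m)$ consist of independent standard Gaussian holomorphic sections of $L^n$ (see \S\ref{fields}). For large $n$, its zero set is almost surely a set $Z_n=\{z_1,\dots,z_N\}$ of $N=n^m\deg L$ points, with typical spacing $n^{-1/2}$. We list the distances between these points as $\sigma_1\leq\sigma_2\leq\cdots$. Following Feng and Yao \cite{FY}, we mark each pair by one of its two points $\hat z_{ij}$, chosen by an independent fair coin, and we set
\[
\mathcal S_n=\sum_{i<j}\delta_{\left(n^{(m+2)/4}d_g(z_i,z_j),\ \hat z_{ij}\right)}.
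\]
Let $\mathcal S$ be the Poisson process on $[0,\infty)\times M$ with
\[
\E\,\mathcal S([0,a]\times U)=\frac{m(m+1)}{16}\,a^4\,\nu(U),
\qquad\text{and put}\qquad \beta=\frac{m(m+1)}{16}\deg L .
\]
The main theorem of \cite{FY} states that $\mathcal S_n\to\mathcal S$ in distribution when $m=1$. We extend it to every dimension, strengthen it to total variation, and find the order of the error. Write $\mathcal S_n^a$ and $\mathcal S^a$ for the restrictions to $[0,a]\times M$, and let $\mathcal P_n^a$ be the Poisson process with the same mean measure as $\mathcal S_n^a$.

\begin{thm}\label{main1}
There are $c,C,n_0>0$, depending only on $(M,L,h)$, such that for all $n\geq n_0$ and all $a>0$,
\begin{equation}\label{limit}
\dtv(\mathcal S_n^a,\mathcal S^a)\leq C\Big(\frac{a^4}{n}+\frac{a^8}{n^m}\Big)
\end{equation}
and
\begin{equation}\label{sharp}
c\min\Big\{1,\frac{a^8}{n^m}\Big\}\leq\dtv(\mathcal S_n^a,\mathcal P_n^a)\leq C\min\Big\{1,\frac{a^8}{n^m}\Big\}.
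\end{equation}
In particular, $\mathcal S_n\to\mathcal S$ in distribution for every $m\geq1$.
\end{thm}

Thus $\dtv(\mathcal S_n^a,\mathcal P_n^a)\to0$ if and only if $a=o(n^{m/8})$. The term $a^4/n$ in \eqref{limit} comes from the mean measure, and it cannot be dropped (see \S\ref{upper}).

If we only count the small distances, the Poisson approximation holds throughout the range $a=o(n^{m/4})$, that is, for every threshold which is $o(n^{-1/2})$. Put $W=\mathcal S_n([0,a]\times M)$ and $\lambda=\E W$.

\begin{thm}\label{main2}
For all $n\geq n_0$ and all $a>0$,
\[
\dtv\big(W,\operatorname{Poisson}(\lambda)\big)\leq C\min\{1,a^4\}\,\frac{a^4}{n^m}.
\]
\end{thm}

In the same range we obtain the large deviations of the smallest distance.

\begin{thm}\label{main3}
Uniformly in $n\geq n_0$ and $0<a\leq cn^{m/4}$,
\[
\P\big(n^{(m+2)/4}\sigma_1>a\big)=\exp\Big(-\lambda+O\Big(\frac{a^8}{n^m}\Big)\Big),
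\qquad
\lambda=\beta a^4+O\Big(\frac{a^4}n+\frac{a^8}{n^m}\Big).
\]
\end{thm}

We do not prove matching lower bounds for the errors in Theorems \ref{main2} and \ref{main3}.

\begin{cor}\label{cor}
Fix $k\geq1$, let $x_k=\beta^{1/4}n^{(m+2)/4}\sigma_k$, and let $\pi_k$ be the location of the $k$-th closest pair. The law of $(x_k,\pi_k)$ converges in total variation to
\[
\frac{4x^{4k-1}}{(k-1)!}e^{-x^4}\,dx\otimes\frac{\nu}{\deg L}.
\]
Moreover, $\E x_k^p\to\Gamma(k+p/4)/\Gamma(k)$ for every $p>0$.
\end{cor}

Bleher, Shiffman and Zelditch \cite{BSZ1,BSZ2} showed that nearby zeros repel for $m=1$, are neutral for $m=2$ and attract for $m\geq3$. On this basis, it was suggested in \cite{FY} that the smallest distances could behave differently in different dimensions. The order does depend on $m$ in this way: it should be compared with the order $n^{-1}$ for $N$ independent points. The limit law does not. This agrees with the observation in \cite{BSZ2} that, in all dimensions, the mean number of neighbors of a zero within a small rescaled distance $r$ has order $r^4$.

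Poisson limits for related gaps were obtained by Michelen and Yakir \cite{MY} for polynomials with i.i.d.\ coefficients, and in \cite{FGY,FM} for real stationary Gaussian processes. To our knowledge, no limit law for $\sigma_k$ was known for $m\geq2$, and no rate was known for $m=1$.

The proof in \cite{FY} uses factorial moments of all orders. It rests on short-range bounds of Nazarov--Sodin type \cite{NS1}, which fail for $m\geq2$. We use instead the Palm version of Stein's method \cite{BB,BHJ,CX}, which Beliaev and Hegde \cite{BH} applied to high maxima of a Gaussian field. We then need only one singular estimate, for two colliding close pairs (Lemma \ref{count}). Near-diagonal integrability of Kac--Rice densities in several variables was established in \cite{AL,GS}; here we need the precise power of the length of the pairs. The coupling by orthogonal projection in Lemma \ref{couple} is standard for conditioned Gaussian fields, and it appears in \cite{G} for common zeros. The proof of Theorem \ref{main3} combines the Lov\'asz local lemma with a localization in the spirit of the almost independence principle of \cite{NS2}.

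\bigskip

\emph{Notation.} Positive constants $c,C$ and implied constants depend only on $(M,L,h)$ and may change between occurrences. We write $A\asymp B$ for $cB\leq A\leq CB$. We always assume that $n$ is large.

\section{Gaussian random holomorphic fields}\label{fields}

\subsection{K\"ahler geometry and the Bergman kernel}
From now on we use the metric $n\omega$. Its distance is $d=\sqrt n\,d_g$, its balls are $B(p,r)$, and its volume element is $dx$. The volume of $M$ is $\asymp n^m$, and the volume of $B(p,r)$ is at most $Cr^{2m}$.

We give $H=H^0(M,L^n)$ the norm $\|u\|^2=\pi^{-m}\int_M|u|^2dx$; the normalizing constant has no effect on the zeros. The field $s$ is the standard complex Gaussian vector of $H^m$. Each component has as its covariance the Bergman kernel $K$ of $H$.

We use two known estimates. First, around each $p\in M$ there are holomorphic coordinates (K\"ahler normal coordinates dilated by $\sqrt n$) and a holomorphic frame with the following properties. On any fixed ball, uniformly in $p$, the metric is Euclidean up to $O(1/n)$ in $C^2$, the frame has squared norm $e^{-|z|^2+O(1/n)}$, and
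\begin{equation}\label{near}
K(z,w)=e^{z\cdot\bar w}+O(1/n).
\end{equation}
See \cite[Theorem 2.3]{LS} and \cite[\S2]{FY}. We call this the \emph{chart at $p$}. It may be rotated by any unitary map. In a chart, $s$ is represented by a holomorphic map $f$ with values in $\C^m$. Second, by \cite[Theorem 1]{MM},
\begin{equation}\label{far}
|K(x,y)|\leq Ce^{-cd(x,y)}\qquad(x,y\in M).
\end{equation}
By Cauchy's inequalities, both estimates can be differentiated in charts. The \emph{flat model} is the field on $\C^m$ whose independent components have covariance $e^{z\cdot\bar w}$.

Fix a maximal $1$-separated subset of $M$. Its Voronoi cells $Q$, with centers $p_Q$, are called \emph{cells}. There are $\asymp n^m$ of them, and $B(p_Q,1/2)\subset Q\subset\overline{B(p_Q,1)}$. The $\theta$-neighborhood of $\partial Q$ has volume $O(\theta)$, because the charts are almost Euclidean.

\subsection{Interpolation}
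The next lemma is a standard application of $L^2$ estimates. Its constant does not depend on how close the points are to each other.

\begin{lem}\label{interp}
There is a constant $\varrho\geq1$ with the following property. Let $X\subset M$ have at most $8$ points in each ball of radius $\varrho$, and let $v$ be a holomorphic section of $L^n$ on the $\frac1{10}$-neighborhood $U$ of $X$. Then some $u\in H$ has the same $1$-jet as $v$ at every point of $X$ and satisfies $\|u\|\leq C\|v\|_{L^2(U)}$.
\end{lem}

\begin{proof}
Take a smooth $\chi\leq0$ on $(0,\infty)$, equal to $\log r^2$ for $r\leq1/2$ and to $0$ for $r\geq1$. Put $\psi=(m+1)\sum_{x\in X}\chi(4|z_x|/\varrho)$, where $z_x$ is the chart at $x$. At most $8$ terms are nonzero at any point, so $\sqrt{-1}\partial\bar\partial\psi\geq-C\varrho^{-2}n\omega$. For large $\varrho$ and $n$ we get
\[
2n\omega+\operatorname{Ric}(\omega)+\sqrt{-1}\partial\bar\partial\psi\geq n\omega .
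\]
Under this condition, the H\"ormander--Demailly theorem \cite{D} solves $\bar\partial w=\alpha$, for any $\bar\partial$-closed $L^n$-valued $(0,1)$-form $\alpha$, with $\int|w|^2e^{-\psi}\leq C\int|\alpha|^2e^{-\psi}$.

Let $\zeta$ be a cutoff supported in $U$, equal to $1$ within distance $1/20$ of $X$, with $|\nabla\zeta|\leq C$. Take $\alpha=v\bar\partial\zeta$. We have $\psi\leq0$ everywhere and $\psi\geq-C$ on the support of $\alpha$. Hence $u=\zeta v-w$ has the required norm. Near $x\in X$ the section $w$ is holomorphic and $|w|^2|z_x|^{-2m-2}$ is integrable, so its $1$-jet at $x$ vanishes.
\end{proof}

For $|X|\leq8$, let $P_X$ be the orthogonal projection of $H$ whose kernel consists of the sections with vanishing $1$-jets on $X$. Apply Lemma \ref{interp} to $K(\cdot,y)$ and use \eqref{far}. This gives $\|P_XK(\cdot,y)\|\leq Ce^{-cd(y,X)}$, and the reproducing property yields
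\begin{equation}\label{decay}
|u(y)|\leq C\|u\|e^{-cd(y,X)}\qquad\text{for }u\in P_XH.
\end{equation}

\section{Random zeros}

\subsection{Correlation functions and Palm measures}
Let $X$ be a finite set on which the evaluation map of $H$ is onto, and let $H_X$ be the kernel of this map. By Lemma \ref{interp}, this includes all sets with $|X|\leq8$. Using unitary frames, put
\[
G(X)=\det\big(K(x,y)\big)_{x,y\in X},\qquad J_X=\prod_{x\in X}|\det\nabla s(x)|^2,
\]
\[
\rho(X)=\pi^{-m|X|}G(X)^{-m}\,\E\big(J_X\mid s|_X=0\big).
\]
The Palm measure $\P^X$ is the standard Gaussian measure of $H_X^m$, weighted by $J_X$ and normalized. We set $\P^\emptyset=\P$ and $\rho(\emptyset)=1$. The Kac--Rice formula (\cite[Chapter 6]{AW}, \cite{BSZ1}) reads
\[
\E\sum_{\substack{x_1,\dots,x_k\in Z_n\\ \text{distinct}}}\varphi(x_1,\dots,x_k,s)=\int\rho(X)\,\E^X\varphi(x_1,\dots,x_k,s)\,dx_1\cdots dx_k .
\]
Here $X=\{x_1,\dots,x_k\}$, and $\varphi\geq0$ is supported where evaluation is onto. Under $\P^X$, the zeros outside $X$ obey the same formula, with density $\rho(X\cup Y)/\rho(X)$ and Palm measures $\P^{X\cup Y}$.

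For $x\in X$, let $D_x(X)$ be the determinant of the covariance matrix of $\nabla s_1(x)$ given $s_1|_X=0$. It decreases when points are added to $X$, and
$\E(|\det\nabla s(x)|^2\mid s|_X=0)=m!\,D_x(X)$.
Also,
\[
G(X\cup\{y\})=G(X)K_X(y),\qquad K_X(y):=\sup\{|u(y)|^2:u\in H_X,\ \|u\|\leq1\}.
\]
For polynomials of bounded degree in a bounded number of Gaussian variables, all $L^p$ norms are comparable. Moreover $\|PQ\|_2\asymp\|P\|_2\|Q\|_2$, by compactness of the unit sphere in a finite-dimensional space. Therefore, for $|X|\leq8$,
\begin{equation}\label{product}
\rho(X)\asymp G(X)^{-m}\prod_{x\in X}D_x(X).
\end{equation}
For the same reason, the weight defining $\P^X$ is bounded in $L^2$. Since $P_X$ has bounded rank, this gives $\E^X\|P_Xs\|\leq C$.

Consider two points which are $0$ and $te_1$ in a chart, with $0<t\leq2$. Write $z=(z_1,z')$ and $\Phi(z)=(z_1(z_1-t),z')$. Then
\begin{equation}\label{division}
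f(z)=f(0)+z_1f[0,t]+A(z)\Phi(z).
\end{equation}
The brackets denote divided differences of $f(\cdot,0)$. The first column of $A(z)$ is $f[0,t,z_1]$, and for $j\geq2$ the $j$-th column is $\int_0^1\partial_jf(z_1,uz')\,du$. On a fixed ball, $A$ and its derivatives are bounded, uniformly in $t$, by $C$ times the supremum $S$ of $|f|$ on a larger fixed ball. If $f(0)=f(te_1)=0$, then
\begin{equation}\label{jac}
\det f'(0)=-t\det A(0),\qquad \det f'(te_1)=t\det A(te_1).
\end{equation}
If $f$ has a third zero $z$, then $\det A(z)=0$, so $|\det A(0)|\leq CS^m|z|$. The conditional moments of $S$ are bounded. Hence, for distinct $x,y,z\in X$ with $y,z\in B(x,1)$,
\begin{equation}\label{Dup}
D_x(X)\leq Cd(x,y)^2,\qquad D_x(X)\leq Cd(x,y)^2d(x,z)^2,
\end{equation}
where the first bound does not need the point $z$.

\subsection{Close pairs}
Put
\[
\eps=an^{-m/4},\qquad\text{so that}\qquad a^4=n^m\eps^4,\qquad a^8/n^m=n^m\eps^8 .
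\]
Unless stated otherwise, $\eps\leq\eps_0$, where $\eps_0\leq10^{-4}$ is a small constant which we may decrease finitely many times. A \emph{pair} is a two-point subset $\eta=\{x,y\}$ of $M$. It is \emph{close} if $d(x,y)\leq\eps$. Let $\Xi=\Xi(s)$ be the point process of close pairs of zeros, so that $|\Xi|=W$. Its mean measure $\mu$ has density $\rho(\eta)$ with respect to $d\eta=\frac12dx\,dy$.

We order the cells and assign each pair to the first cell that it meets. Then $\Xi_Q$, $W_Q$ and $\mu(Q)$ refer to the pairs assigned to $Q$. Likewise $\Xi_{\mathcal A}$ refers to a family $\mathcal A$ of cells. A set is \emph{admissible} if it is a union of at most three close pairs at mutual distances at least $1$. The empty set is allowed.

\begin{lem}\label{two}
(a) For $t=d(x,y)\leq2\eps_0$,
\[
\rho(\{x,y\})=\frac{m!\,(m+1)!}{4\pi^{2m}}\,t^{4-2m}\big(1+O(t^4+n^{-1})\big).
\]
In particular, $\mu(Q)\leq C\eps^4$ and $\lambda\asymp n^m\eps^4$.

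(b) If $\xi,\eta$ are close pairs and $d(\xi,\eta)\geq1$, then
\[
\rho(\xi\cup\eta)=\rho(\xi)\rho(\eta)\big(1+O(e^{-cd(\xi,\eta)})\big).
\]

(c) If $X$ is admissible and $\{x,y\}$ is one of its pairs, then $D_x(X)\geq cd(x,y)^2$.
\end{lem}

\begin{proof}
Let $X$ consist of one or two pairs, each written as $\{0,t_ie_1\}$ in its own chart. Let $\Sigma$ be the covariance matrix of all the variables $f_i(0)$, $f_i[0,t_i]$, $A_i(0)$, $A_i(t_ie_1)$. Let $\Sigma_0$ be its block for $f_i(0),f_i[0,t_i]$. By \eqref{jac},
\begin{equation}\label{Psi}
\rho(X)=\Psi(\Sigma)\prod_ic_it_i^{4-2m}.
\end{equation}
Here $c_i=1+O(1/n)$ is a volume factor depending only on the $i$-th pair. The number $\Psi(\Sigma)$ is the density of $(f_i(0),f_i[0,t_i])_i$ at $0$, multiplied by the expectation of $\prod_i|\det A_i(0)\det A_i(t_ie_1)|^2$ given that this vector is $0$.

By Gaussian regression and Wick's formula, $\Psi$ is a polynomial in the entries of $\Sigma$ divided by a power of $\det\Sigma_0$. We have $\|\Sigma\|\leq C$. Interpolating affine functions near each pair by Lemma \ref{interp} shows that $\Sigma_0\geq cI$. On the convex set of covariance matrices satisfying these two bounds, $\Psi$ is Lipschitz.

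For one pair, \eqref{near} shows that $\Sigma$ is within $O(1/n)$ of its value in the flat model. By \cite[Theorem 1.3]{BSZ2}, the flat two-point function is
\[
\big(m!/\pi^m\big)^2\Big(\frac{m+1}4t^{4-2m}+O(t^{8-2m})\Big).
\]
This proves (a). For two pairs, the off-diagonal blocks of $\Sigma$ are $O(e^{-cd(\xi,\eta)})$ by \eqref{far}, and $\Psi$ factorizes when they are set to zero. Together with the lower bound in (a), this proves (b).

For (c), interpolate each component of $\Phi$ near the given pair, and zero near the other pairs. This gives $m$ sections in $H_X$ of bounded norm whose gradients at $x=0$ are $-te_1,e_2,\dots,e_m$. So the conditional covariance of the gradient is at least $c\operatorname{diag}(t^2,1,\dots,1)$.
\end{proof}

We now come to the main short-range estimate. It allows the new pair to be arbitrarily near an old one, and even to share a point with it.

\begin{lem}\label{count}
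Let $X$ be admissible and $Q$ a cell. Under $\P^X$, the expected number of close pairs of zeros assigned to $Q$, other than the pairs of $X$, is at most $C\eps^4$.
\end{lem}

\begin{proof}
Let $\eta=\{x,y\}$ denote the new pair. If $d(\eta,X)\geq1/3$, then Lemma \ref{interp} gives $K_X(x)\geq c$ and $K_{X\cup\{x\}}(y)\geq cd(x,y)^2$. By \eqref{product}, \eqref{Dup} and the monotonicity of $D$, we get $\rho(X\cup\eta)/\rho(X)\leq Cd(x,y)^{4-2m}$. These pairs contribute $O(\eps^4)$.

It remains to treat the pairs within distance $1/3$ of a given pair $\xi$ of $X$. They are at distance at least $1/2$ from $X\setminus\xi$. Write $\xi=\{0,te_1\}$ in a chart, so that $t\leq2\eps$ and $|x-y|\leq2\eps$. All interpolations below use a polynomial near $\xi\cup\eta$ and zero near $X\setminus\xi$. Interpolating the components of $\Phi$ gives
\begin{equation}\label{K1}
K_X(x)\geq c|\Phi(x)|^2=c\big(|P|^2+|x'|^2\big),\qquad P:=x_1(x_1-t).
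\end{equation}

\emph{Step 1: pairs containing a point $x\notin\xi$ with $|x|\leq20\eps$.} This includes the pairs which share a point with $\xi$. Put $Y=X\cup\{x\}$. By \eqref{product}, \eqref{Dup}, \eqref{K1} and Lemma \ref{two}(c),
\[
\frac{\rho(Y)}{\rho(X)}\leq C\,\frac{|x|^4|x-te_1|^4}{|\Phi(x)|^{2m}}\leq C\,\frac{|P|^4+\eps^4|x'|^4}{(|P|^2+|x'|^2)^m}.
\]
Integration over $|x'|\leq20\eps$ gives at most $C(|P|^2+\eps^6)\leq C\eps^4$. Integrating also over $x_1$, we find that the expected number of such zeros $x$ is $O(\eps^6)$.

Each such $x$ has at most two partners in $\xi$. So it suffices to show that, under $\P^Y$, the expected number of further zeros in $\{|y|\leq1/4\}$ is bounded. Let $k(y)$ be the sum of the squared moduli of an orthonormal basis of $H_Y$, written in the chart. By \eqref{product} and the monotonicity of $D$,
\[
\frac{\rho(Y\cup\{y\})}{\rho(Y)}\leq C\,\frac{D_y(Y\cup\{y\})}{K_Y(y)^m}\leq C\det\big(\partial_i\bar\partial_j\log k(y)\big).
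\]
The function $k$ has bounded derivatives. The sphere $|y|=1/4$ is at distance more than $1/5$ from $Y$, so $k\geq c$ on it by Lemma \ref{interp}. For $0<\delta<1$, the function $\log(k+\delta)$ is smooth and plurisubharmonic. Stokes' theorem bounds $\int_{|y|\leq1/4}(dd^c\log(k+\delta))^m$ by a constant independent of $\delta$. Fatou's lemma then gives the required bound. The pairs of this step contribute $O(\eps^6)$.

\emph{Step 2: pairs with $|x|,|y|>20\eps$.} Label the points so that $|\Phi(y)|\geq|\Phi(x)|=:\phi$, and note that $|y|\asymp|x|$. If $|x_1|\geq|x|/2$, then $|P|\geq c|x|^2$. Otherwise $|x'|\geq|x|/2$. In both cases,
\begin{equation}\label{philow}
\phi^2\geq c\big(|x|^4+|x'|^2\big).
\end{equation}
For unit vectors $e,e',e''$ with $e''\perp\Phi(x)$, the polynomials $\langle z-x,e\rangle\langle\Phi(z),e'\rangle$ and $\langle\Phi(z),e''\rangle$ vanish on $\xi\cup\{x\}$. Interpolating them gives
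\[
K_{X\cup\{x\}}(y)\geq c\big(|x-y|^2\phi^2+\Delta(y)^2\big),\qquad\Delta(y):=\dist\big(\Phi(y),\C\Phi(x)\big).
\]
Apply the second bound of \eqref{Dup} at each of the four points of $\xi\cup\eta$, using its partner and one point of the other pair. With \eqref{product}, \eqref{K1} and Lemma \ref{two}(c), we obtain
\begin{equation}\label{four}
\frac{\rho(X\cup\eta)}{\rho(X)}\leq C\,\frac{|x|^8\,|x-y|^4}{\phi^{2m}\big(|x-y|^2\phi^2+\Delta(y)^2\big)^m}.
\end{equation}
We claim that, for every $r>0$,
\begin{equation}\label{shell}
I_r:=\int_{|y-x|\leq2r}\big(r^2\phi^2+\Delta(y)^2\big)^{-m}dy\leq C|x|^{-4}.
\end{equation}

Suppose that $|x_1|\geq|x|/2$. For fixed $y_1$, consider the map sending $y'$ to the orthogonal projection of $\Phi(y)$ on $\Phi(x)^\perp$. It is affine, with real Jacobian $|P|^2/\phi^2$. So the integral over $y'\in\C^{m-1}$ is $C\phi^2|P|^{-2}(r\phi)^{-2}$. Since $y_1$ ranges over a disk of radius $2r$, we get $I_r\leq C|P|^{-2}\leq C|x|^{-4}$.

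Suppose instead that $|x'|\geq|x|/2$, so that $m\geq2$ and $\phi\geq|x|/2$. We have $\Delta(y)\geq\dist(y',\C x')$. The integral over the $m-2$ coordinates of $y'$ orthogonal to $x'$ is therefore at most $C(r\phi)^{-4}$. The other two complex coordinates range over a set of volume $Cr^4$. Hence $I_r\leq C\phi^{-4}\leq C|x|^{-4}$, and \eqref{shell} is proved.

Now sum \eqref{four} over the dyadic shells $r\leq|x-y|\leq2r$ with $r\leq\eps$. By \eqref{philow} and \eqref{shell}, the pairs of this step contribute at most
\[
C\eps^4\int_{|x|\leq1}\frac{|x|^4\,dx}{(|x|^4+|x'|^2)^m}.
\]
On the shell $|x|\asymp\delta$, integration first in $x'$ and then in $x_1$ gives $O(\delta^4\cdot\delta^{-4}\cdot\delta^2)$. This is summable over dyadic $\delta\leq1$, which completes the proof.
\end{proof}

Let $N(Q_1,\dots,Q_k)$ count the ordered tuples of distinct close pairs of zeros assigned to $Q_1,\dots,Q_k$; the cells may coincide. Lemma \ref{count} and the Kac--Rice formula give
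\begin{equation}\label{moments}
\E N(Q_1,Q_2)\leq C\eps^8,\qquad \E N(Q_1,Q_2,Q_3)\leq C\eps^{12}\quad\text{if }d(Q_1,Q_2)\geq2,
\end{equation}
where the first bound holds for all cells. They also give $\E^XW_Q^2\leq C$ whenever $X$ is admissible with at most two pairs and $d(Q,X)\geq2$.

\subsection{Stability}
Put $q=4m+8$. We say that $s$ is \emph{$\theta$-good at $Q$} if the following hold in the chart at $p_Q$:
\begin{enumerate}
\item[(i)] $|f|\leq1/\theta$ for $|z|\leq5$, and $|f|+|\det f'|\geq\theta$ for $|z|\leq4$;
\item[(ii)] no zero with $|z|\leq3$ lies within distance $\theta$ of the boundary of a cell;
\item[(iii)] no two zeros with $|z|\leq3$ have their distance in $[\eps-\theta,\eps+\theta]$.
\end{enumerate}

\begin{lem}\label{stable}
Let $0<\theta\leq\eps$. Then $s$ is $\theta$-good at $Q$ with probability at least $1-C\theta$.

Suppose that $s$ is $\theta$-good at $Q$, and that $s'\in H^m$ satisfies $|s'-s|\leq\kappa\leq\theta^q$ on $B(p_Q,6)$. Then the zeros of each of $s,s'$ in $B(p_Q,2)$ are $\theta^{m+2}$-separated, and there is a bijection $\Xi_Q(s)\to\Xi_Q(s')$ which moves points by at most $\kappa^{1/2}$.
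\end{lem}

\begin{proof}
Conditions (ii) and (iii) fail with probability $O(\theta)$, by the bound $\rho(\{x\})\leq C$ and Lemma \ref{two}(a). Put $T=\log(1/\theta)$. Outside an event of probability $Ce^{-cT^2}\leq C\theta$, we have $|f|\leq T$ for $|z|\leq5$. If (i) then fails, some point of a fixed $\theta$-net satisfies $|f|\leq C\theta T$ and $|\det f'|\leq C\theta T^m$.

By \eqref{near}, the density of $(f,f')$ at such a point is at most a constant times a fixed isotropic Gaussian density. For a standard complex Gaussian matrix, $|\det|^2$ is a product of independent Gamma variables with parameters $1,\dots,m$, so $\P(|\det|\leq\delta)\leq\delta^2$. The union bound over the net is therefore
\[
C\theta^{-2m}(\theta T)^{2m}(\theta T^m)^2\leq C\theta .
\]

Let $x$ be a zero of either section, with $|x|\leq3$. By (i) and Cauchy's inequalities, both local maps have size $O(\kappa)$ at $x$ and Jacobian at least $\theta/2$ there. Their derivatives at $x$ have inverses of norm $O(\theta^{-m})$, and their second derivatives are $O(1/\theta)$ nearby. By the quantitative inverse function theorem, each map is injective on the ball of radius $c\theta^{m+1}$ about $x$, and has a zero within distance $C\kappa\theta^{-m}\leq\kappa^{1/2}$ of $x$. This matches the zeros of $s$ and $s'$. By (ii) and (iii), the matching preserves both the cells and the close pairs.
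\end{proof}

\section{Proofs of Theorems \ref{main1} and \ref{main2}}

Let $\Pi$ be the Poisson process of pairs with mean measure $\mu$. Stein's method will compare $\Xi$ and $\Pi$ on Lipschitz test functions. We first show that this is enough to control total variation.

\subsection{An auxiliary point process}
Let $\tau=\eps^{p_0}$, with $p_0$ a large constant. Given a finite configuration $\gamma$ of pairs, let $\tilde\gamma$ be obtained by replacing each point $x$ of each pair by an independent uniform point of $B(x,\tau)$.

\begin{lem}\label{jitter}
If $p_0$ is large enough and $n^m\eps^8\leq1$, then
\[
\dtv(\Xi,\tilde\Xi)+\dtv(\Pi,\tilde\Pi)\leq Cn^m\eps^8.
\]
\end{lem}

\begin{proof}
In this proof, the exponents $C$ in $\eps^{-C}$ do not depend on $p_0$. Put $\theta=\eps^8$. Let $\mathcal G$ be the event that $s$ is $\theta$-good at every cell, that $\|s\|\leq\eps^{-8}$, and that distinct close pairs of zeros are more than $3\varrho$ apart. Lemma \ref{stable}, the bound $\E\|s\|^2\leq Cn^m$ and \eqref{moments} give $\P(\mathcal G^c)\leq Cn^m\eps^8$.

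Let $\gamma$ be a configuration of $k$ disjoint pairs, whose union $X$ has surjective evaluation. Put
\[
j(\gamma)=\rho(X)\P^X(\Xi=\gamma),\qquad j_{\mathcal G}(\gamma)=\rho(X)\P^X(\Xi=\gamma,\ \mathcal G).
\]
We regard these as densities with respect to $d\eta_1\cdots d\eta_k/k!$. By Kac--Rice, the law of $\Xi$ dominates $j$. By Kac--Rice and Lemma \ref{interp}, the law of $\Xi$ on the event $\mathcal G$ has density $j_{\mathcal G}$. We claim that
\begin{equation}\label{jcomp}
j_{\mathcal G}(\gamma)\leq(1+\eps^{-C}\tau)\,j(\gamma')
\end{equation}
whenever $\gamma'$ is obtained from $\gamma$ by moving each point by at most $\tau$.

We may assume that $j_{\mathcal G}(\gamma)>0$. Then $k\leq Cn^m\leq C\eps^{-8}$, and the pairs of $\gamma$ are $3\varrho$-separated and have lengths at least $\theta^{m+2}$. Let $X'$ be the union of the pairs of $\gamma'$. Let $\mathcal E,\mathcal E':H\to\C^{2k}$ be the evaluation maps on $X$ and $X'$, written in the same chart for corresponding pairs. We have $\|\mathcal E\|\leq\eps^{-C}$ and $\|\mathcal E-\mathcal E'\|\leq\eps^{-C}\tau$. Interpolation of affine functions gives $\mathcal E$ a right inverse of norm at most $\eps^{-C}$.

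For large $p_0$, it follows that
\[
\det(\mathcal E\mathcal E^*)/\det(\mathcal E'\mathcal E'^*)=1+O(\eps^{-C}\tau),
\]
and that the orthogonal projections on $H_X$ and $H_{X'}$ differ by at most $\eps^{-C}\tau$ in norm. Hence there is a unitary operator $U$ with $UH_X=H_{X'}$ and $\|U-I\|\leq\eps^{-C}\tau$. Acting on each component, it carries the Gaussian measure of $H_X^m$ to that of $H_{X'}^m$.

Let $s\in\mathcal G$ have $\Xi(s)=\gamma$. Then $|Us-s|\leq\eps^{-C}\tau$ on $M$, and $Us$ vanishes on $X'$. Lemma \ref{stable} gives $\Xi(Us)=\gamma'$. By (i), each of the $2k$ Jacobians changes by a factor $1+O(\eps^{-C}\tau)$, and so does each volume factor. Multiplying these factors proves \eqref{jcomp}.

The volumes of any two balls of radius $\tau$ have ratio $1+O(\tau^2)$. So we may average \eqref{jcomp} over $\gamma$ to get, for large $p_0$ and every measurable set $\mathcal D$ of configurations,
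\[
\P(\tilde\Xi\in\mathcal D,\ \mathcal G)\leq(1+\eps^8)\,\P(\Xi\in\mathcal D).
\]
Thus $\dtv(\Xi,\tilde\Xi)\leq\P(\mathcal G^c)+\eps^8$.

Finally, $\tilde\Pi$ is a Poisson process with the averaged mean measure $\tilde\mu$, so $\dtv(\Pi,\tilde\Pi)\leq\|\mu-\tilde\mu\|$. By Lemma \ref{two}(a), the pairs of length outside $[\eps^2,\eps-2\tau]$ have mass $O(n^m\eps^8)$ under both measures. In a chart, $\rho(\{x,y\})$ is a smooth function with bounded derivatives divided by a power of $G(\{x,y\})\geq cd(x,y)^2$. It is therefore $\eps^{-C}$-Lipschitz near the remaining pairs, where the densities of $\mu$ and $\tilde\mu$ differ by at most $\eps^{-C}\tau$. Hence $\|\mu-\tilde\mu\|\leq Cn^m\eps^8$.
\end{proof}

\subsection{Comparison of Palm measures}
We fix $p_0$ as above, but we no longer assume that $n^m\eps^8\leq1$. Put $R=\log^2(1/\eps)$. Let $\mathcal F$ be the class of measurable functions $F$ of a finite configuration of pairs such that
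\begin{itemize}
\item $\Delta_\eta F(\gamma):=F(\gamma+\delta_\eta)-F(\gamma)$ satisfies $|\Delta_\eta F|\leq1$;
\item moving the points of one pair by at most $\delta$ changes $F$ by at most $\tau^{-2}\delta$.
\end{itemize}
If $F\in\mathcal F$, then $\frac12\Delta_\eta F\in\mathcal F$.

\begin{lem}\label{couple}
Let $X$ be admissible with one or two pairs, and let $\mathcal B$ be a family of cells at distance at least $R$ from $X$. Then, for $F\in\mathcal F$,
\[
|\E^XF(\Xi_{\mathcal B})-\E F(\Xi_{\mathcal B})|\leq C\eps^8.
\]
\end{lem}

\begin{proof}
Both the conditioning and the weight in $\P^X$ involve only $P_Xs$. So let $u$ be independent of $s$, with the law of $P_Xs$ under $\P^X$. Then $s'=s-P_Xs+u$ has law $\P^X$. The variable $\alpha=\|P_Xs\|+\|u\|$ has bounded mean, and \eqref{decay} gives $|s'-s|\leq C\alpha e^{-cd(Q,X)}$ on $B(p_Q,6)$.

Put $\theta_Q=e^{-cd(Q,X)/(q+2)}$, which is at most $\eps$ for $Q\in\mathcal B$. Call $Q$ bad if $\alpha>1/\theta_Q$ or if $s$ is not $\theta_Q$-good at $Q$. This has probability $O(\theta_Q)$. If $Q$ is not bad, Lemma \ref{stable} applies with $\kappa=\theta_Q^q$. Therefore
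\[
|F(\Xi_{\mathcal B}(s'))-F(\Xi_{\mathcal B}(s))|\leq\sum_{Q\in\mathcal B}\Big[\big(W_Q(s)+W_Q(s')\big)\one_{\{Q\text{ bad}\}}+\tau^{-2}\theta_QW_Q(s)\Big].
\]
Both counts have bounded second moments. By Cauchy--Schwarz, the expectation is at most $C\tau^{-2}\sum_{Q\in\mathcal B}\theta_Q^{1/2}\leq C\tau^{-2}e^{-c'R}\leq C\eps^8$.
\end{proof}

Discarding all pairs within distance $R$ of $X$ would cost a power of $R$. The next lemma avoids this loss by expanding to first order in those pairs.

\begin{lem}\label{palm}
For every close pair $\xi$ and every $F\in\mathcal F$,
\[
|\E^\xi F(\Xi-\delta_\xi)-\E F(\Xi)|\leq C\eps^4.
\]
\end{lem}

\begin{proof}
Let $\mathcal A$, $\mathcal B$ and $\mathcal C$ be the families of cells whose distance from $\xi$ lies in $[2,R]$, $(R,\infty)$ and $(3R,\infty)$, respectively. Only boundedly many cells lie outside $\mathcal A\cup\mathcal B$. By Lemma \ref{count}, we may replace the argument of $F$ by $\Xi_{\mathcal A}+\Xi_{\mathcal B}$ in both expectations, at a cost $O(\eps^4)$.

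Let $O_\eta$ be the event that some close pair of zeros other than $\eta$ is assigned to $(\mathcal A\cup\mathcal B)\setminus\mathcal C$. Then
\[
\Big|F(\Xi_{\mathcal A}+\Xi_{\mathcal B})-F(\Xi_{\mathcal B})-\sum_{\eta\in\Xi_{\mathcal A}}\Delta_\eta F(\Xi_{\mathcal C})\Big|\leq2\sum_{\eta\in\Xi_{\mathcal A}}\one_{O_\eta}.
\]
Indeed, the left side is at most $2|\Xi_{\mathcal A}|$. It vanishes if $\Xi_{\mathcal A}$ is empty, or if $O_\eta$ fails for some $\eta\in\Xi_{\mathcal A}$.

Let $X$ be $\emptyset$ or $\xi$. For $\eta$ assigned to $\mathcal A$, the set $X\cup\eta$ is admissible. By Lemma \ref{count}, the right side has $\P^X$-expectation $O(\eps^8R^{4m})$. On the left side we use the Kac--Rice formula. We then apply Lemma \ref{couple} to $\E^XF(\Xi_{\mathcal B})$ and to $\E^{X\cup\eta}\Delta_\eta F(\Xi_{\mathcal C})$. This gives
\[
\E^XF(\Xi_{\mathcal A}+\Xi_{\mathcal B})=\E F(\Xi_{\mathcal B})+\int_{\mathcal A}\frac{\rho(X\cup\eta)}{\rho(X)}\,\E\big[\Delta_\eta F(\Xi_{\mathcal C})\big]\,d\eta+O(\eps^8R^{4m}),
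\]
where the integral is over the close pairs assigned to $\mathcal A$. By Lemma \ref{two}(b), the integrals for the two choices of $X$ differ by at most $C\sum_{Q\in\mathcal A}e^{-cd(Q,\xi)}\mu(Q)\leq C\eps^4$. Since $\eps^4R^{4m}\leq C$, the lemma follows.
\end{proof}

\subsection{The upper bounds}\label{upper}

\begin{proof}[Proof of Theorem \ref{main2}]
The assertion is trivial for $\eps>\eps_0$. Otherwise, let $B$ be a set of nonnegative integers. By \cite[Lemma 1.1.1]{BHJ}, the Stein equation
\[
\lambda\varphi(k+1)-k\varphi(k)=\one_B(k)-\P(\operatorname{Poisson}(\lambda)\in B)
\]
has a solution whose increments are at most $\min\{1,1/\lambda\}$. So $F(\gamma)=\max\{1,\lambda\}\varphi(|\gamma|+1)$ belongs to $\mathcal F$. By Lemma \ref{palm},
\[
\big|\E[\lambda\varphi(W+1)-W\varphi(W)]\big|=\Big|\int\big[\E\varphi(W+1)-\E^\xi\varphi(W)\big]\mu(d\xi)\Big|\leq C\min\{1,\lambda\}\eps^4 .
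\]
As $\lambda\asymp a^4$, this is the required bound.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{main1}]
We may assume that $n^m\eps^8\leq1$, and hence that $\eps\leq\eps_0$. Let $F\in\mathcal F$ take values in $[0,1]$. We use the immigration--death interpolation of \cite{BB}. Let $Z_u^\gamma$ be the $e^{-u}$-thinning of $\gamma$, together with an independent Poisson process of mean $(1-e^{-u})\mu$. Put
\[
F_\xi(\gamma)=\int_0^\infty e^{-u}\,\E\big[\Delta_\xi F(Z_u^\gamma)\big]\,du .
\]
Then $\frac12F_\xi\in\mathcal F$. Integrating the $u$-derivative of $\E F(Z_u^\Xi)$ over $(0,\infty)$ gives
\[
\E F(\Pi)-\E F(\Xi)=\int\big[\E F_\xi(\Xi)-\E^\xi F_\xi(\Xi-\delta_\xi)\big]\mu(d\xi).
\]
By Lemma \ref{palm}, this is $O(\lambda\eps^4)=O(n^m\eps^8)$.

The uniform laws on $B(x,\tau)$ and $B(x',\tau)$ are within $Cd(x,x')/\tau$ in total variation. So the function $F(\gamma)=\P(\tilde\gamma\in\mathcal D)$ belongs to $\mathcal F$ for every measurable $\mathcal D$. Hence $\dtv(\tilde\Xi,\tilde\Pi)\leq Cn^m\eps^8$, and Lemma \ref{jitter} yields
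\[
\dtv(\Xi,\Pi)\leq Cn^m\eps^8 .
\]
Replacing each pair by its rescaled length and its random location sends $\Xi$ to $\mathcal S_n^a$ and $\Pi$ to $\mathcal P_n^a$. This does not increase total variation, so the upper bound in \eqref{sharp} follows.

Next we integrate Lemma \ref{two}(a) in geodesic polar coordinates about the location $x$. The unit sphere of $\C^m$ has area $2\pi^m/(m-1)!$, and $dx=\pi^mn^m\nu(dx)/m!$. So the mean measure of (length $t$, location $x$) is
\begin{equation}\label{mean}
\frac{m(m+1)}4\,n^mt^3\big(1+O(t^4+n^{-1})\big)\,dt\,\nu(dx),\qquad 0<t\leq\eps\leq\eps_0 .
\end{equation}
The mean measures of $\mathcal P_n^a$ and $\mathcal S^a$ therefore differ by $O(a^4(\eps^4+n^{-1}))$ in total variation. This proves \eqref{limit}, as well as the expansion of $\lambda$ in Theorem \ref{main3}.
\end{proof}

For $\mathcal O(1)\to\mathbb{CP}^m$ with the Fubini--Study metric, the kernel is a multiple of $(1+z\cdot\bar w/n)^n$. Compared with the flat model, the variance of $\partial_1^2f(0)$ has an extra factor $1-1/n$. By \eqref{Psi}, $\lambda/(\beta a^4)\to(1-1/n)^2$ as $a\to0$ with $n$ fixed. Comparing the probabilities of the empty configuration shows that the term $a^4/n$ in \eqref{limit} is needed.

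\subsection{The lower bound}
We show that two close pairs at a suitable fixed distance occur more often than in the Poisson process.

\emph{Step 1: the limiting correlation.} In the flat model, let $b=(\partial^\alpha f(0)/\sqrt{\alpha!})_{|\alpha|\leq2}$. It has $m$ independent standard Gaussian rows $b_1,\dots,b_m$, one for each component of $f$. Let $b'$ be the same jet of the field $f(z+w)e^{-z\cdot\bar w-|w|^2/2}$, which has the law of $f$. Let $p(b)$ be the density of $b$, and let $p_w(b,b')$ be the joint density, which exists for large $|w|$.

For a unit vector $v$, choose an orthonormal basis $v,v_2,\dots,v_m$. Condition $b$ on $f(0)=\partial_vf(0)=0$, and weight it by
\[
|\det(\partial_v^2f,\partial_{v_2}f,\dots,\partial_{v_m}f)(0)|^4 .
\]
Call the resulting probability measure $\varpi_v$, and let $\varpi$ be its average over uniform $v$.

Consider close pairs $\xi,\eta$ at $0$ and $w$ in one chart, with directions $v$ and $v'$. Formula \eqref{Psi} remains valid in this common chart, and $\Psi$ is continuous up to $t_i=0$. Hence, as $n\to\infty$ and $\eps\to0$,
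\[
\frac{\rho(\xi\cup\eta)}{\rho(\xi)\rho(\eta)}\longrightarrow\iint\frac{p_w(b,b')}{p(b)p(b')}\,\varpi_v(db)\,\varpi_{v'}(db'),
\]
uniformly in $v,v'$ and locally uniformly in large $w$. Let $g(w)$ be the average of the limit over $v$ and $v'$. We claim that
\begin{equation}\label{gbig}
g(w)=1+\big(c_m+o(1)\big)|w|^8e^{-|w|^2}\quad\text{as }|w|\to\infty,\qquad c_m>0.
\end{equation}

Write the $b_i$ as column vectors and put $\Theta=\E\,b_1b_1'^*$. Its entries are the normalized Taylor coefficients, in $u$ and $\bar z$, of $e^{-|w|^2/2+u\cdot\bar z+u\cdot\bar w-w\cdot\bar z}$. Thus
\[
\Theta_{\alpha\alpha'}=e^{-|w|^2/2}\Big(\frac{\bar w^\alpha(-w)^{\alpha'}}{\sqrt{\alpha!\,\alpha'!}}+O\big(|w|^{|\alpha|+|\alpha'|-2}\big)\Big).
\]
With $Y=\sum_ib_i^*\Theta b_i'$, the expansion of the Gaussian density to second order in $\Theta$ is
\[
\frac{p_w(b,b')}{p(b)p(b')}=1+2\Re Y+2(\Re Y)^2+m\operatorname{tr}\Theta\Theta^*-\sum_i\big(|\Theta^*b_i|^2+|\Theta b_i'|^2\big)+\cdots .
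\]
The remainder has integral $O(\|\Theta\|^3)$, since $\varpi$ has Gaussian tails. The measure $\varpi$ is invariant under permutations of the rows and under multiplication of any one row by a phase. With $B=\int b_1b_1^*\,d\varpi-I$, we obtain
\[
g(w)=1+m\operatorname{tr}(B\Theta B\Theta^*)+O(\|\Theta\|^3).
\]

The measure $\varpi$ is also invariant under unitary changes of the variable $z$. By Schur's lemma, $B$ is block diagonal and acts as a scalar $\kappa_j$ on the coefficients of degree $j$. Under $\varpi_{e_1}$, the weight is homogeneous of degree four in the coefficient of $z_1^2$, which is a vector in $\C^m$. Its mean square therefore rises from $m$ to $m+2$. The other coefficients of degree two remain standard, so $\kappa_2>0$. Since $\sum_{|\alpha|=2}|w^\alpha|^2/\alpha!=|w|^4/2$, we get \eqref{gbig} with $c_m=m\kappa_2^2/4$.

\emph{Step 2: a distinguishing event.} Fix a large $\ell$ and $c_0>0$ such that $g\geq1+3c_0$ for $\ell-1\leq|w|\leq\ell+2$. The distance $\dtv(\mathcal S_n^a,\mathcal P_n^a)$ is nondecreasing in $a$. So we may assume that $n^m\eps^8\leq c_1$, for a small constant $c_1$. In particular, $\eps\to0$ as $n\to\infty$.

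Let $T$ count the two-element subsets of $\mathcal S_n^a$ whose locations have $d$-distance in $[\ell,\ell+1]$. Let $T_0$ be the same count for $\mathcal P_n^a$. By Lemma \ref{two}(a), the direction of a close pair is asymptotically uniform. Step 1 then gives, for large $n$,
\[
\E T\geq(1+2c_0)\,\E T_0,\qquad \E T\asymp\E T_0\asymp n^m\eps^8 .
\]

Fix two close pairs $\xi,\eta$ counted by $T$. Under $\P^{\xi\cup\eta}$, the event $T\geq2$ requires one of two things. The first is a further close pair assigned to a cell within distance $3R$ of $\xi$. By Lemma \ref{count}, this has probability $O(\eps^4R^{2m})$.

The second is that two close pairs assigned to the other cells lie within distance $\ell+1$ of each other. To bound its probability, take a Lipschitz function of the least distance between two pairs of a configuration, equal to $1$ below $\ell+1$ and to $0$ above $\ell+2$. This function belongs to $\mathcal F$, so Lemma \ref{couple} and \eqref{moments} give the bound $O(n^m\eps^8)$.

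By Kac--Rice, $\E[T\one_{\{T\geq2\}}]\leq C(\eps^4R^{2m}+c_1)\E T$. For small $c_1$ and large $n$ we conclude that
\[
\P(T\geq1)-\P(T_0\geq1)\geq\E T-\E[T\one_{\{T\geq2\}}]-\E T_0\geq c_0\,\E T_0\geq cn^m\eps^8 .
\]
This completes the proof of Theorem \ref{main1}.\qed

\section{Proof of Theorem \ref{main3}}

\subsection{Localization}
Define the operator $T_Q\geq0$ on $H$ by $\langle T_Qu,u\rangle=\pi^{-m}\int_Q|u|^2dx$. Since $\sum_QT_Q=I$, we may write $s=\sum_Qg_Q$. Here the $g_Q\in H^m$ are independent Gaussian vectors, whose components are independent with covariance $T_Q$.

By \eqref{far}, $\E|g_Q(x)|^2\leq Ce^{-2cd(x,Q)}$. So $\alpha_Q^2:=\int_M|g_Q(x)|^2e^{cd(x,Q)}dx$ has bounded mean. As $\alpha_Q$ is a Hilbert norm of a Gaussian vector, $\E e^{c'\alpha_Q^2}\leq2$. The mean value inequality gives $|g_Q(x)|\leq C\alpha_Qe^{-cd(x,Q)/2}$. Put $s_Q=\sum_{d(Q',Q)\leq R}g_{Q'}$. Then
\begin{equation}\label{err}
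e_Q:=\sup_{B(p_Q,6)}|s-s_Q|\leq C\sum_{d(Q',Q)>R}\alpha_{Q'}e^{-cd(Q,Q')/2}.
\end{equation}

Let $\kappa=\eps^{12q}$ and $A_Q=\{W_Q\geq1\}$. Consider the elements of $H^m$ which are within $\kappa/2$ of $s_Q$ on $B(p_Q,6)$. Let $A_Q^+$ be the event that at least one of them has a close pair of zeros assigned to $Q$. Let $A_Q^-$ be the event that all of them do. Both events depend only on $s_Q$.

If $e_Q\leq\kappa/2$, then $A_Q^-$ implies $A_Q$, and $A_Q$ implies $A_Q^+$. If in addition $s$ is $\eps^{12}$-good at $Q$, the three events agree, by Lemma \ref{stable}. Since $\E e_Q\leq Ce^{-c'R}$, we obtain
\begin{equation}\label{pm}
\P(A_Q^\pm\,\triangle\,A_Q)\leq C\eps^{12}.
\end{equation}

\begin{lem}\label{local}
Let the events $I_Q$ have probability $w\in(0,1]$ and be independent of each other and of the $g_{Q'}$. Suppose that $E_Q$ is determined by $I_Q$ and by the $g_{Q'}$ with $d(Q',Q)\leq R$, and that $\P(E_Q\,\triangle\,(A_Q\cap I_Q))\leq C\eps^{12}$. Then, uniformly in $w$,
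\[
\log\P(\text{no }E_Q\text{ occurs})=-w\lambda+O(n^m\eps^8).
\]
\end{lem}

\begin{proof}
We index the cells by $i,j,k$, write $d_{ij}$ for their distances, and write intersections as products. For distinct $i,j,k$, Lemma \ref{two} and \eqref{moments} give
\begin{equation}\label{E12}
p_i:=\P(E_i)=w\mu(Q_i)+O(\eps^8),\qquad\P(E_iE_j)\leq C\eps^8 .
\end{equation}
If $d_{ij}\geq2$, they also give
\begin{equation}\label{E3}
\P(E_iE_jE_k)\leq C\eps^{12},\qquad|\P(E_iE_j)-p_ip_j|\leq C\eps^8e^{-cd_{ij}}+C\eps^{12}.
\end{equation}
For the last bound we used $0\leq W_iW_j-\one_{A_iA_j}\leq W_iW_j(W_i+W_j-2)$.

Call two cells neighbors if $d_{ij}\leq2R+2$. Each cell has at most $D=CR^{2m}$ neighbors, and $p=\max_ip_i\leq C\eps^4$, so $pD^2$ is small. For a set $S$ of cells, let $\P_S$ be $\P$ conditioned on no $E_j$, $j\in S$, occurring. The induction in the Lov\'asz local lemma \cite[Chapter 5]{AS} gives $\P_S(E_i)\leq2p$.

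Let $F$ be an intersection of at most three of the events, with indices outside $S$. Let $T$ be the set of their neighbors in $S$. Under $\P_{S\setminus T}$, the event $F$ has probability $\P(F)$, and with probability at least $1-6pD$ no event indexed by $T$ occurs. Hence
\[
\P(F)-\sum_{k\in T}\P_{S\setminus T}(FE_k)\leq\P_S(F)\leq(1+CpD)\,\P(F).
\]
In particular, the upper bounds on probabilities in \eqref{E12} and \eqref{E3} hold under $\P_S$, for indices outside $S$. Inserting them on the left gives, for $i,j\notin S$,
\begin{equation}\label{cond}
\P_S(E_j)=p_j+O(D\eps^8),\qquad\P_S(E_iE_j)=\P(E_iE_j)+O(D\eps^{12})\quad\text{if }d_{ij}\geq2.
\end{equation}

Now fix $i\notin S$. Let $T$ be the set of its neighbors in $S$, and put $S'=S\setminus T$ and $V=\bigcup_{j\in T}E_j$. Since $\P_{S'}(E_i)=p_i$,
\[
|\P_S(E_i)-p_i|=\frac{|\cov_{S'}(\one_{E_i},\one_V)|}{\P_{S'}(V^c)}\leq2\,|\cov_{S'}(\one_{E_i},\one_V)|.
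\]
Let $T_1=\{j\in T:d_{ij}\geq2\}$. The set $T\setminus T_1$ has bounded size, and
\[
\Big|\one_V-\sum_{j\in T_1}\one_{E_j}\Big|\leq\sum_{j\in T\setminus T_1}\one_{E_j}+\sum_{j\neq k\in T_1}\one_{E_jE_k}.
\]
So replacing $\one_V$ by $\sum_{j\in T_1}\one_{E_j}$ changes the covariance by $O(\eps^8+D^2\eps^{12})$. By \eqref{E3} and \eqref{cond}, the remaining covariance is at most
\[
C\sum_{j\in T_1}\big(\eps^8e^{-cd_{ij}}+D\eps^{12}\big)\leq C\eps^8 .
\]
Thus $\P_S(E_i)=w\mu(Q_i)+O(\eps^8)$ for every $S$ not containing $i$. Exposing the $O(n^m)$ cells one at a time proves the lemma.
\end{proof}

\subsection{Proofs of Theorem \ref{main3} and Corollary \ref{cor}}
The expansion of $\lambda$ follows from \eqref{mean}. It remains to estimate $\P(W=0)$.

For the lower bound, apply Lemma \ref{local} with $w=1$ and $E_Q=A_Q^+\cup\{\alpha_Q>1/\eps\}$. Its hypothesis holds by \eqref{pm}. If no $E_Q$ occurs, then \eqref{err} gives $e_Q\leq\kappa/2$ for all $Q$, and so no $A_Q$ occurs. Hence
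\[
\log\P(W=0)\geq-\lambda-Cn^m\eps^8 .
\]

For the upper bound, let $0<u\leq4\log(1/\eps)$ and $W^-=\sum_Q\one_{A_Q^-}$. Lemma \ref{local}, with $w=1-e^{-u}$ and $E_Q=A_Q^-\cap I_Q$, gives
\[
\log\E e^{-uW^-}=-(1-e^{-u})\lambda+O(n^m\eps^8).
\]
We have $W\geq W^--W'$, where by \eqref{err},
\[
W':=\#\{Q:e_Q>\kappa/2\}\leq\frac2\kappa\sum_Qe_Q\leq\eps^9\sum_Q\alpha_Q .
\]
The $\alpha_Q$ are independent with uniformly Gaussian tails, and $u\eps^5\leq1$. So $\log\E e^{u\eps^{-4}W'}\leq Cn^m$. H\"older's inequality gives
\[
\E e^{-uW}\leq\big(\E e^{-uW^-}\big)^{1-\eps^4}\big(\E e^{u\eps^{-4}W'}\big)^{\eps^4}.
\]
More precisely, $\log\E e^{u\eps^5\alpha_Q}\leq Cu\eps^5\leq C\eps^4$, so the logarithm of the last factor is $O(n^m\eps^8)$. Since also $\eps^4\lambda\leq Cn^m\eps^8$, we get
\begin{equation}\label{laplace}
\log\E e^{-uW}\leq-(1-e^{-u})\lambda+Cn^m\eps^8 .
\end{equation}
The choice $u=4\log(1/\eps)$ yields $\log\P(W=0)\leq-\lambda+Cn^m\eps^8$. This proves Theorem \ref{main3}.

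The total variation convergence in Corollary \ref{cor} follows from \eqref{limit}, by letting first $n\to\infty$ and then $a\to\infty$. For the moments, take $u=1$ in \eqref{laplace}. For $a\leq cn^{m/4}$ this gives
\[
\P\big(n^{(m+2)/4}\sigma_k>a\big)=\P(W<k)\leq e^{k-c'a^4}.
\]
For larger $a$ this probability is at most $e^{k-c''n^m}$, and it vanishes once $a>n^{(m+2)/4}\operatorname{diam}(M,d_g)$. So every positive power of $x_k$ is uniformly integrable, and the moments converge.\qed

\end{document}
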